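# From Holant to #CSP Around a Cycle: A Short Proof of the Dichotomy for Holant$^c$ Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Huang and Lu proved that for every set $\mathscr F$ of complex-valued symmetric Boolean functions, $\mathrm{Holant}^c(\mathscr F)$ is either tractable or #P-hard, by an explicit criterion. We give a short proof of this theorem. Its main step is one gadget: a cycle that alternates between a generic ternary signature and the inverse of one of its binary slices. Cycles of all lengths realize the Equality functions of all arities in one common basis, so they simulate #CSP directly. This replaces the Kowalczyk–Cai dichotomy for 3-regular graphs, the auxiliary dichotomies built on it, and the accompanying case analysis over roots of unity. An appendix gives a short proof of the part of the #CSP dichotomy that we use. The only hardness result taken from the literature is then that counting vertex covers is #P-hard.

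## 1 Introduction

Counting constraint satisfaction problems (#CSP) and Holant problems are two frameworks for sums of products of local functions. In #CSP a variable may occur any number of times. In a Holant problem the functions sit on the vertices of a graph and the variables are the edges, so each variable occurs twice. The quantity to compute is
$$\sum_{\sigma:E\to\{0,1\}}\ \prod_{v\in V}f_v(\sigma|_{E(v)}).$$
One recovers #CSP by supplying Equality functions of every arity. Supplying all unary functions instead gives Holant$^*$, and supplying only the two functions that fix an edge to 0 or 1 gives Holant$^c$.

Cai, Lu and Xia [5, 6] classified complex-weighted Boolean #CSP, symmetric Holant$^*$, and symmetric Holant$^c$ with real values. Cai, Huang and Lu [3] then classified symmetric Holant$^c$ over $\mathbb C$. Their proof has three stages.

1. A single ternary signature is classified. This uses the hardness of counting perfect matchings in 3-regular graphs, and the dichotomy of Kowalczyk and Cai [9], whose proof is a long gadget analysis with symbolic computation.
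2. Each non-degenerate tractable case of [9] is connected to #CSP by its own gadgets, after a normalization by cube roots of unity.
3. A further case analysis extends the result to arbitrary sets of signatures.

The theorem has since been generalized by removing the constants [2], the symmetry [1], and recently both [10]. These results build, directly or indirectly, on [3], and we know of no simpler proof of the theorem in the literature.

Our proof never determines the complexity of a single ternary signature. A non-degenerate symmetric ternary signature is either *generic* or of *double-root* type, and we only ask which types can be realized.

Our first step (Section 3) treats the double-root type. One trace computation, used in a polynomial identity, shows that either a generic signature is realizable or the whole set satisfies a tractable recurrence.

Our second step (Section 4) is the main new point. If a generic signature $X$ is realizable, then so is an invertible slice $B$ of $X$. A cycle with $k$ copies of $X$ and $k$ copies of $B^{-1}$ realizes Equality of arity $k$, in a basis that does not depend on $k$. There are no exceptional parameters.

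Section 5 assembles the dichotomy. As in [3], the last step is an appeal to the #CSP dichotomy. We need only a special case, which Appendix A proves from the hardness of counting vertex covers. No result of [3] or [9] is used. We do not reprove the auxiliary dichotomies of [3] for problems without constants, since the main theorem no longer needs them.

Several ingredients are borrowed. The two ternary types and the triangle gadget come from [3], and Lemma 2.3 together with Case 3 of Theorem 5.1 is essentially their Lemma 5.1. Inverting a binary signature by interpolation is a standard device, related to the anti-gadgets of Cai, Kowalczyk and Williams [4]. Multiplying one slice of a tensor by the inverse of another is the idea behind Jennrich's method of tensor decomposition [8]. The closest argument to Section 4 that we know is a remark of Y. Liu [11, §1.4]. It uses binary interpolation and a chain gadget to obtain Equality of arity four, and then invokes the classification of #CSP with even occurrences. The cycle gives all arities at once, so that classification is not needed.

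## 2 Preliminaries

A *signature* of arity $n\ge1$ is a function $f:\{0,1\}^n\to\mathbb C$, also viewed as a tensor in $(\mathbb C^2)^{\otimes n}$. A symmetric signature is written $[f_0,\dots,f_n]$, where $f_k$ is its value on inputs of weight $k$. The *pins* are $\mathbf 0=[1,0]$ and $\mathbf 1=[0,1]$, and $(=_k)$ is $[1,0,\dots,0,1]$. Unary signatures are column vectors and binary signatures are $2\times2$ matrices, so $(=_2)$ is $I$. We put $\langle u,w\rangle=u_0w_0+u_1w_1$. For a matrix $T$ we write $Tf$ for the holographic transform $T^{\otimes n}f$ [13], and $T\mathscr F=\{Tf:f\in\mathscr F\}$.

An instance of $\mathrm{Holant}(\mathscr F)$ is a graph, with loops and parallel edges allowed, whose vertices are labeled by signatures from $\mathscr F$. The output is the sum displayed above. Adding the pins to $\mathscr F$ gives $\mathrm{Holant}^c(\mathscr F)$, and adding all unary signatures gives $\mathrm{Holant}^*(\mathscr F)$. An instance of $\#\mathrm{CSP}(\mathscr G)$ is a product of constraints from $\mathscr G$, to be summed over all assignments to its Boolean variables.

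A problem with infinitely many signatures is *tractable* if every finite subset gives a polynomial-time problem. It is *#P-hard* if some finite subset gives a #P-hard problem under Turing reductions. Reductions between such problems are likewise understood on finite subsets. Each reduction below uses only exact arithmetic in a fixed finitely generated field, and the reader may take all values to be algebraic.

A signature is *realizable* if, up to a nonzero scalar, it is computed by a graph with dangling edges whose vertices are labeled from $\mathscr F\cup\{\mathbf 0,\mathbf 1\}$. A bare edge realizes $I$. Adding realizable signatures does not change the complexity of $\mathrm{Holant}^c(\mathscr F)$.

We write $f(w_1,\dots,w_m)$ for the result of attaching unary signatures $w_1,\dots,w_m$ to $m$ inputs of a symmetric $f$. Attaching pins gives the *sub-signatures* $[f_j,f_{j+1},\dots,f_k]$. We call $f$ *degenerate* if $f=\lambda u^{\otimes n}$ for a unary $u$. Sub-signatures of a degenerate signature are degenerate. A symmetric binary signature is degenerate exactly when its matrix is singular.

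**Definition 2.1.** The class $\mathscr P$ consists of all products of unary functions, binary equalities $[1,0,1]$ and binary disequalities $[0,1,0]$. The class $\mathscr A$ consists of all functions $\lambda\,\chi(x)\,i^{L_1(x)+\dots+L_m(x)}$. Here $\lambda\in\mathbb C$, $\chi$ is the indicator of an affine subspace of $\mathbb F_2^n$, and each $L_j$ is an affine form over $\mathbb F_2$ whose value is read as the integer 0 or 1.

Both classes are closed under products, and $(-1)^{xy}=i^{x+y+3(x\oplus y)}$ lies in $\mathscr A$. Both are invariant under $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, which complements every input and multiplies by $\prod_j(-1)^{x_j}$.

The problems $\#\mathrm{CSP}(\mathscr A)$ and $\#\mathrm{CSP}(\mathscr P)$ are tractable [5, 6]. From the hardness half of that dichotomy we need only the following case, which is proved in Appendix A.

**Theorem 2.2** ([5, 6]). *Let $\mathscr G$ be a set of symmetric signatures containing two linearly independent unary signatures. Then $\#\mathrm{CSP}(\mathscr G)$ is #P-hard unless $\mathscr G\subseteq\mathscr A$ or $\mathscr G\subseteq\mathscr P$.*

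**Lemma 2.3.** *A non-degenerate symmetric signature $f$ of arity at least 2 either has a non-degenerate binary sub-signature, or equals $[a,0,\dots,0,b]$ with $ab\ne0$.*

*Proof.* Suppose $f_k^2=f_{k-1}f_{k+1}$ for all $0<k<n$. A nonzero interior entry then has nonzero neighbors. So if one exists, all entries are nonzero and form a geometric progression, and $f$ is degenerate. Hence the interior entries vanish, and non-degeneracy gives $f_0f_n\neq0$. ∎

## 3 Ternary Signatures

A symmetric ternary signature $X$ is determined by the binary cubic form $X(y,y,y)$, which is a product of three linear forms. If $X$ is non-degenerate, these are not all proportional. Any three pairwise independent linear forms can be carried, up to scalars, to the factors of $y_0^3+y_1^3$. So there are linearly independent $u,v$ for which one of the following holds.

1. *Generic:* $X=u^{\otimes3}+v^{\otimes3}$.
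2. *Double-root:* $X=u\otimes u\otimes v+u\otimes v\otimes u+v\otimes u\otimes u$.

Let $P$ be the matrix with columns $u,v$. The *slice* $X(y)$ is, respectively,
$$P\begin{bmatrix}\langle u,y\rangle&0\\0&\langle v,y\rangle\end{bmatrix}P^{\mathsf T}
\qquad\text{or}\qquad
P\begin{bmatrix}\langle v,y\rangle&\langle u,y\rangle\\ \langle u,y\rangle&0\end{bmatrix}P^{\mathsf T}.\tag{1}$$

This section deals with the double-root type.

**Lemma 3.1.** *Let $X$ be a realizable double-root signature, and let $N$ be a realizable symmetric binary signature with $\det N\cdot u^{\mathsf T}Nu\neq0$. Then a generic signature is realizable.*

*Proof.* Join three copies of $X$ in a triangle, with a copy of $N$ on each side. The resulting signature is
$$Y(y_1,y_2,y_3)=\operatorname{tr}\big(X(y_1)N\,X(y_2)N\,X(y_3)N\big).$$
It is invariant under cyclic shifts and, by transposition, under reversal. So it is symmetric.

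By (1), the matrix $X(y)N$ has trace $s$ and determinant $-e^2$, where
$$s=(u^{\mathsf T}Nu)\langle v,y\rangle+2(u^{\mathsf T}Nv)\langle u,y\rangle,\qquad e=\det P\,\sqrt{\det N}\,\langle u,y\rangle .$$
By hypothesis, $s$ and $e$ are independent linear forms in $y$. Every $2\times2$ matrix $M$ satisfies $\operatorname{tr}M^3=(\operatorname{tr}M)^3-3\operatorname{tr}M\det M$. Therefore
$$Y(y,y,y)=s^3+3se^2=\tfrac12(s+e)^3+\tfrac12(s-e)^3,$$
and $Y$ is generic. ∎

**Lemma 3.2.** *Let $\mathscr F$ be a set of symmetric signatures from which a double-root signature $X$ is realizable, but no generic signature is. Then, after scaling, $u=(1,\pm i)$, and $f(u,u)=0$ for every non-degenerate $f\in\mathscr F$ of arity at least 2.*

*Proof.* By Lemma 3.1, every realizable symmetric binary $N$ satisfies
$$\det N\cdot u^{\mathsf T}Nu=0.\tag{2}$$
Taking $N=I$ gives $\langle u,u\rangle=0$, so we may scale $u$ and $v$ to make $u=(1,\pm i)$. Only multiples of $u$ are orthogonal to $u$, so $\langle u,v\rangle\ne0$.

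We first realize infinitely many pairwise independent unary signatures. By (1),
$$X(y)\,u=\langle u,v\rangle\langle u,y\rangle\,u,\qquad \operatorname{tr}X(y)=2\langle u,v\rangle\langle u,y\rangle .$$
So each of $X(\mathbf 0)$ and $X(\mathbf 1)$ has a nonzero double eigenvalue. These two matrices are linearly independent, again by (1). Hence one of them is $\lambda(I+R)$ with $\lambda\ne0$, $R\ne0$ and $R^2=0$. Choose a pin $w$ with $Rw\neq0$. Then $w$ and $Rw$ are independent, and a path of $k$ copies of this slice attached to $w$ realizes $w+kRw$. These vectors are pairwise independent.

Now let $f\in\mathscr F$ be non-degenerate of arity $n\ge2$, and put $N=f(w_1,\dots,w_{n-2})$. The left side of (2) is a polynomial in the $w_j$, homogeneous in each of them. It vanishes whenever all the $w_j$ are realizable. Since infinitely many directions are realizable, it vanishes identically.

The factor $\det N$ is not the zero polynomial: by Lemma 2.3, it is nonzero either at some choice of pins or at $w_1=\dots=w_{n-2}=(1,1)$. So $u^{\mathsf T}Nu$ is the zero polynomial, which says that $f(u,u)=0$. ∎

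## 4 From Holant to #CSP

We turn to the generic type. The following lemma is the only interpolation outside the appendix.

**Lemma 4.1.** *If $B$ is a realizable non-degenerate symmetric binary signature, then $\mathrm{Holant}^c(\mathscr F\cup\{B^{-1}\})\le_{\mathrm T}\mathrm{Holant}^c(\mathscr F)$.*

*Proof.* Paths realize $B^s$ for all $s\ge1$. If some such $B^s$ is a scalar matrix, then $B^{2s-1}$ is a nonzero multiple of $B^{-1}$, and we are done.

Otherwise these powers are pairwise non-proportional. By the Cayley–Hamilton theorem, $B^s=\alpha_sI+\beta_sB$ for every integer $s$. Take an instance with $m$ vertices labeled $B^{-1}$, and relabel all of them by $\alpha I+\beta B$. Its value becomes a homogeneous polynomial of degree $m$ in $(\alpha,\beta)$. The oracle evaluates this polynomial at the pairwise non-proportional points $(\alpha_s,\beta_s)$ for $1\le s\le m+1$. We interpolate it and evaluate at $(\alpha_{-1},\beta_{-1})$. ∎

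**Theorem 4.2.** *If a generic signature is realizable from $\mathscr F$, then there is $Q\in\mathbf{GL}_2(\mathbb C)$ such that*
$$\#\mathrm{CSP}\big(Q^{\mathsf T}(\mathscr F\cup\{\mathbf 0,\mathbf 1,=_2\})\big)\le_{\mathrm T}\mathrm{Holant}^c(\mathscr F).$$

*Proof.* Let $X=u^{\otimes3}+v^{\otimes3}$ be realizable. There is a realizable unary $w$ for which $a=\langle u,w\rangle$ and $b=\langle v,w\rangle$ are both nonzero. Indeed, if neither pin works, then one of $u,v$ is a multiple of $\mathbf 0$ and the other is a multiple of $\mathbf 1$. In that case $X=[p,0,0,q]$ with $pq\ne0$, and a loop on $X$ realizes $w=[p,q]$, which works.

By (1), the slice $B=X(w)$ is invertible, so Lemma 4.1 lets us use $B^{-1}$. Moreover,
$$X(y)B^{-1}=P\begin{bmatrix}\langle u/a,y\rangle&0\\0&\langle v/b,y\rangle\end{bmatrix}P^{-1}.$$
For $k\ge1$, form a cycle that alternates between $k$ copies of $X$ and $k$ copies of $B^{-1}$, leaving one edge of each $X$ dangling. Its signature $E_k$ satisfies
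$$E_k(y_1,\dots,y_k)=\operatorname{tr}\prod_{j=1}^kX(y_j)B^{-1}=\prod_{j=1}^k\langle u/a,y_j\rangle+\prod_{j=1}^k\langle v/b,y_j\rangle .$$
Let $Q$ have columns $q_0=u/a$ and $q_1=v/b$. Then, for every $k$,
$$E_k=q_0^{\otimes k}+q_1^{\otimes k}=Q(=_k).$$

Now take an instance of the #CSP problem. A variable that never occurs contributes a factor 2. Replace each variable with $k\geq1$ occurrences by the cycle $E_k$, and each constraint $Q^{\mathsf T}g$ by $g$, using a bare edge when $g$ is $=_2$. The new instance has linear size.

Expanding every $E_k$ into its two terms gives a sum over 0-1 assignments to the variables. A constraint whose variables receive $x_1,\dots,x_n$ contributes $g(q_{x_1},\dots,q_{x_n})$, which is the value of $Q^{\mathsf T}g$ at $(x_1,\dots,x_n)$. So the two instances have the same value. ∎

## 5 Dichotomy Theorem for Complex Holant$^c$ Problems

Each of the following conditions makes $\mathrm{Holant}^*(\mathscr F)$ tractable. Appendix B recalls the algorithms and matches the conditions with the criterion of [5].

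- **(H1)** Every non-degenerate signature in $\mathscr F$ has arity at most 2.
- **(H2)** $\mathscr F\subseteq T\mathscr P$ for some $T\in\mathbf{GL}_2(\mathbb C)$ with $T^{\mathsf T}T\in\mathscr P$.
- **(H3)** For some $u\in\{(1,i),(1,-i)\}$, every non-degenerate $f\in\mathscr F$ of arity at least 2 satisfies $f(u,u)=0$. Equivalently, $f_k+2u_1f_{k+1}-f_{k+2}=0$ for all $k$.

Let
$$\mathscr T=\{T\in\mathbf{GL}_2(\mathbb C):\ T^{\mathsf T}T,\ T^{\mathsf T}\mathbf 0,\ T^{\mathsf T}\mathbf 1\in\mathscr A\}.$$
In the row notation of [3], these three signatures are $[1,0,1]T^{\otimes2}$, $[1,0]T$ and $[0,1]T$.

**Theorem 5.1** (Cai, Huang and Lu [3]). *For any set $\mathscr F$ of complex symmetric signatures, $\mathrm{Holant}^c(\mathscr F)$ is tractable in the following two cases, and #P-hard in all others.*

1. *$\mathrm{Holant}^*(\mathscr F)$ is tractable; explicitly, one of (H1), (H2), (H3) holds.*
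2. *$\mathscr F\subseteq T\mathscr A$ for some $T\in\mathscr T$.*

*Proof.* Tractability is shown in Appendix B. Suppose that $\mathrm{Holant}^c(\mathscr F)$ is not #P-hard. We derive (H1), (H2), (H3) or condition 2.

*Case 1: A generic signature is realizable.*

Take $Q$ from Theorem 4.2. The signatures $Q^{\mathsf T}\mathbf 0$ and $Q^{\mathsf T}\mathbf 1$ are independent, so Theorem 2.2 gives $\mathscr C\in\{\mathscr A,\mathscr P\}$ with
$$Q^{\mathsf T}(\mathscr F\cup\{\mathbf 0,\mathbf 1,=_2\})\subseteq\mathscr C .$$
Put $T=(Q^{\mathsf T})^{-1}$, so that $\mathscr F\subseteq T\mathscr C$. The adjugate formula gives
$$T^{\mathsf T}=Q^{-1}=JQ^{\mathsf T}J^{\mathsf T}/\det Q.$$
Now $J^{\mathsf T}$ fixes $=_2$ and exchanges the pins up to sign, and $J$ preserves $\mathscr C$. Hence $T^{\mathsf T}T$, $T^{\mathsf T}\mathbf 0$ and $T^{\mathsf T}\mathbf 1$ lie in $\mathscr C$. This is condition 2 if $\mathscr C=\mathscr A$, and it gives (H2) if $\mathscr C=\mathscr P$.

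*Case 2: A double-root signature is realizable, but no generic one is.*

Lemma 3.2 gives (H3).

*Case 3: Every realizable symmetric ternary signature is degenerate.*

Suppose (H1) fails, and let $f\in\mathscr F$ be any non-degenerate signature of arity $n\ge3$. Each binary sub-signature of $f$ lies in a ternary one, and is therefore degenerate. By Lemma 2.3, $f=[a,0,\dots,0,b]$ with $ab\ne0$.

No member of $\mathscr F$ has two consecutive nonzero entries $c,d$. Otherwise, attaching $n-3$ copies of $[c,d]$ to $f$ would realize the non-degenerate signature $[ac^{n-3},0,0,bd^{n-3}]$. So every member of $\mathscr F$ is degenerate, or has the form $[*,0,\dots,0,*]$ or $[0,*,0]$. All of these lie in $\mathscr P$, and (H2) holds with $T=I$. ∎

Up to scalars, $T\mathscr A$ contains only six nonzero unary signatures. So adding all unary signatures to $\mathscr F$ in Theorem 5.1 also shows that $\mathrm{Holant}^*(\mathscr F)$ is #P-hard outside (H1)–(H3).

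## References

[1] M. Backens. A full dichotomy for Holant$^c$, inspired by quantum computation. *SIAM J. Comput.* 50(6), 2021. arXiv:2201.03375.

[2] J.-Y. Cai, H. Guo and T. Williams. A complete dichotomy rises from the capture of vanishing signatures. *SIAM J. Comput.* 45(5), 2016. arXiv:1204.6445.

[3] J.-Y. Cai, S. Huang and P. Lu. From Holant to #CSP and back: Dichotomy for Holant$^c$ problems. *Algorithmica* 64(3), 2012. Numbering follows arXiv:1004.0803.

[4] J.-Y. Cai, M. Kowalczyk and T. Williams. Gadgets and anti-gadgets leading to a complexity dichotomy. arXiv:1108.3383, 2011.

[5] J.-Y. Cai, P. Lu and M. Xia. Holant problems and counting CSP. *STOC 2009*, 715–724.

[6] J.-Y. Cai, P. Lu and M. Xia. The complexity of complex weighted Boolean #CSP. *J. Comput. Syst. Sci.* 80(1), 2014.

[7] M. Dyer, L. A. Goldberg and M. Jerrum. The complexity of weighted Boolean #CSP. *SIAM J. Comput.* 38(5), 2009.

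[8] R. A. Harshman. Foundations of the PARAFAC procedure. *UCLA Working Papers in Phonetics* 16, 1970.

[9] M. Kowalczyk and J.-Y. Cai. Holant problems for 3-regular graphs with complex edge functions. *Theory Comput. Syst.* 59(1):133–158, 2016. arXiv:1001.0464.

[10] C. Liu, B. Meng and J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081, 2026.

[11] Y. Liu. A dichotomy for cubic bipartite Holant problems with complex algebraic weights. arXiv:2609.33473, 2026.

[12] L. G. Valiant. The complexity of enumeration and reliability problems. *SIAM J. Comput.* 8(3):410–421, 1979.

[13] L. G. Valiant. Holographic algorithms. *SIAM J. Comput.* 37(5):1565–1594, 2008.

# Appendix

## A Proof of Theorem 2.2

A reader who accepts the #CSP dichotomy of [5, 6] may skip this section. We use pinning and unary interpolation as in [6, 7], and one hardness result: $\#\mathrm{CSP}([0,1,1])$, which counts vertex covers or solutions of monotone 2-CNF formulas, is #P-hard [12]. Exchanging 0 and 1 gives the same for $[1,1,0]$.

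We may assume that $\mathscr G$ is finite, since one signature outside $\mathscr A$ and one outside $\mathscr P$ suffice to violate both inclusions. Suppose $\#\mathrm{CSP}(\mathscr G)$ is not #P-hard. Call a signature *available* if it arises from $\mathscr G$ by finitely many of the following steps, each of which preserves the complexity.

- **Gadgets.** Multiply available constraints, with repeated variables allowed, sum over some variables, and scale by a nonzero constant.
- **Adding the pins.** An instance that pins a variable both ways has value 0. Otherwise merge all variables pinned to 0 into one variable $x$, merge those pinned to 1 into $y$, and delete the pins. Let $Z(x,y)$ be the sum over the other variables. Placing the two independent unaries on $x$ and $y$ in all four ways determines the matrix $Z$, and hence the answer $Z(0,1)$.
- **Interpolation.** If $[1,t]$ is available and $t\neq0$ is not a root of unity, add any $[1,z]$. The value of an instance is a polynomial in $z$, which we can evaluate at $t,t^2,\dots$.

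Let $U=\{t\ne0:[1,t]\text{ is available}\}$. This set contains 1 and is closed under multiplication. It either equals $\mathbb C^\times$ or consists of roots of unity, so it is a group. Let $\mu_4=\{\pm1,\pm i\}$. We show that every available symmetric $f$ lies in $\mathscr A$ if $U\subseteq\mu_4$, and in $\mathscr P$ otherwise.

For such an $f$ of arity $n$, and for $t\in U$, the following are available:

- the sub-signatures of $f$;
- the *rescaling* $[f_0,f_1t,\dots,f_nt^n]$;
- the signature $\partial_tf=[f_0+tf_1,\dots,f_{n-1}+tf_n]$, if $n\geq 2$;
- the unary $[f_j,f_k]$ for $j<k$, by identifying the inputs of a sub-signature.

In particular, the ratio of any two nonzero entries of $f$ lies in $U$.

**Step 1.** *No available $[a,b,c]$ has $b\ne0$ and exactly one of $a,c$ equal to zero.*

Such a signature rescales to a multiple of $[0,1,1]$ or $[1,1,0]$. Consequently, if an available symmetric signature has two consecutive nonzero entries, then all its entries are nonzero.

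**Step 2.** *If $[a,b,c]$ is available, $abc\ne0$ and $r=ac/b^2\ne1$, then $r=-1$ and $U\subseteq\mu_4$.*

Rescale the signature to $M=[1,1,r]$. Suppose first that $U=\mathbb C^\times$. Then
$$M\operatorname{diag}(1,t)M=[1+t,\ 1+rt,\ 1+r^2t]$$
is available for all $t\neq0$. Taking $t=-1$, Step 1 forces $r=-1$. But then $t=2$ gives $[3,-1,3]$, which has $ac/b^2=9$, contradicting what was just shown.

So $U$, which contains $r$, consists of roots of unity. For $t\in U$, the two entries of $\partial_tM=[1+t,1+rt]$ therefore have equal modulus unless one of them is zero. Taking $t=1$ gives $|1+r|\in\{0,2\}$, so $r=-1$. Then every $t\in U$ satisfies $t=\pm1$ or $|1+t|=|1-t|$, so $t\in\mu_4$.

**Step 3.** *An available symmetric $f$ with no zero entry lies in $\mathscr A$ if $U\subseteq\mu_4$, and is degenerate otherwise.*

By Step 2, each $r_k=f_kf_{k+2}/f_{k+1}^2$ equals $\pm1$. The sub-signature $[f_k,\dots,f_{k+3}]$ rescales to a multiple of $[r_k,1,1,r_{k+1}]$, and $\partial_1$ turns this into $[1+r_k,\,2,\,1+r_{k+1}]$. By Step 1, $r_k=r_{k+1}$. Thus $f_k=f_0t^kr^{\binom k2}$ with $t\in U$ and $r=\pm1$, that is,
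$$f(x)=f_0\prod_jt^{x_j}\prod_{j<l}r^{x_jx_l}.$$
If $U\subseteq\mu_4$, this lies in $\mathscr A$. Otherwise $r=1$ by Step 2, and $f$ is degenerate.

**Step 4.** *The remaining signatures.*

If $f=[a,0,\dots,0,b]$, then $f\in\mathscr P$, and also $f\in\mathscr A$ when $U\subseteq\mu_4$. By Steps 1 and 3, we may now assume that $f$ has a nonzero interior entry $f_k$ and no two consecutive nonzero entries.

The signature $g=\partial_1f$ has $g_{k-1}=g_k=f_k$, so by Step 1 it has no zero entry. Hence $f_j\neq0$ exactly when $j\equiv k\pmod 2$, and
$$f(x_1,\dots,x_n)=g(x_1,\dots,x_{n-1})\cdot\chi_{\{x_1+\dots+x_n\equiv k\ (\mathrm{mod}\ 2)\}}.$$
If $U\subseteq\mu_4$, then $g\in\mathscr A$ by Step 3, so $f\in\mathscr A$.

Suppose instead that $U\not\subseteq\mu_4$. If $n\ge3$, then $f$ has a sub-signature $[a,0,c,0]$ or $[0,a,0,c]$ with $ac\neq0$. Applying $\partial_t$ gives $[a,tc,c]$ or $[ta,a,tc]$, which is degenerate by Step 3. So $t^2=a/c$ for all $t\in U$, which forces $U\subseteq\{\pm1\}$, a contradiction. Hence $n=2$ and $f=[0,f_1,0]\in\mathscr P$. ∎

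## B The Tractable Cases

The algorithms here are known [3, 5]. We recall them for completeness. Under (H1) and (H3), we first split each degenerate signature into unary ones.

**(H1).** Every component is a path or a cycle, and is evaluated by multiplying $2\times2$ matrices.

**(H2) and condition 2.** Write each $f\in\mathscr F$ as $Tf'$, and put a variable on each edge-end at a vertex labeled from $\mathscr F$. The Holant value equals the value of the #CSP instance with these constraints:

- $f'$ at each such vertex;
- $T^{\mathsf T}T$ on each edge joining two such vertices, loops included;
- $T^{\mathsf T}w$ on each edge leading to a freely supplied unary $w$.

An edge joining two supplied unaries contributes a constant factor. Under (H2) all these constraints lie in $\mathscr P$, for arbitrary $w$. Under condition 2 they all lie in $\mathscr A$, when $w$ is a pin. In both cases the #CSP algorithm of [5, 6] applies.

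**(H3).** Let $T$ have columns $u$ and $\bar u$, and write every signature, including the unary ones, as $Tf'$. Then $T^{\mathsf T}T=[0,2,0]$ and $T^{\mathsf T}u=(0,2)$. So $f(u,u)=0$ says that $f'$ vanishes on all inputs of weight at least 2.

In a nonzero term of the transformed sum, each edge has exactly one end with value 1, and each vertex has at most one such end. A component with more edges than vertices therefore has value 0. Any other component has at most one cycle. It is evaluated by absorbing leaves into their neighbors and then multiplying matrices around the cycle.

**Comparison with the criterion of [5].** The Holant$^*$ criterion used in [3] asks that the non-degenerate members of $\mathscr F$ satisfy one of the following.

1. All have arity at most 2.
2. For a fixed $(a,b)\neq(0,0)$, each satisfies $af_k+bf_{k+1}-af_{k+2}=0$ for all $k$, or is a multiple of $[2a,b,-2a]$.
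3. Each satisfies $f_k+f_{k+2}=0$ for all $k$, or is a multiple of $[1,0,1]$.

Our conditions fall under these. Condition (H1) is item 1, and (H3) is item 2 with $(a,b)=(1,\pm2i)$.

For (H2), the non-degenerate symmetric members of $\mathscr P$ have the form $[*,0,\dots,0,*]$ or $[0,*,0]$. In particular, $T^{\mathsf T}T$ is diagonal or antidiagonal. If it is diagonal, the columns of $T$ are multiples of some $(\alpha,\beta)$ and $(-\beta,\alpha)$, and item 2 holds with $(a,b)=(\alpha\beta,\beta^2-\alpha^2)$. If it is antidiagonal, the columns are multiples of $(1,i)$ and $(1,-i)$, and item 3 holds.
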